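\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\D}{\mathfrak{D}_\alpha}

\numberwithin{equation}{section}
\newtheorem{teo}[equation]{Theorem}
\newtheorem{lema}[equation]{Lemma}
\newtheorem{propo}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{nota}[equation]{Remark}

\begin{document}

\title[Higher order Laguerre--Riesz transforms]
{Higher order Laguerre--Riesz transforms through Cauchy's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Betancor, Fari\~na,
Rodr\'{\i}guez-Mesa and Sanabria-Garc\'{\i}a. It represents the
Laguerre--Riesz transforms of every order and every type $\alpha>-1$ as
principal value integrals, up to a multiple of the identity, and gives
strong and weak type estimates with power weights. We bound the heat
kernel on a complex disc and apply Cauchy's inequality. This reduces all
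orders at once to the Hilbert transform, and no derivative of the
Laguerre heat kernel has to be computed.
\end{abstract}


\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of the main theorem
of Betancor, Fari\~na, Rodr\'{\i}guez-Mesa and Sanabria-Garc\'{\i}a
\cite{BFRS} on Riesz transforms of arbitrary order for Laguerre function
expansions. Our tools are the formula for the heat kernel, the leading
asymptotic term of a Bessel function, and the classical theorems on the
Hilbert transform and the Hardy--Littlewood maximal function.

Let $\alpha>-1$. On $(0,\infty)$, the Laguerre operator and its
associated derivative are
$$
L_\alpha=\frac12\Big(-\frac{d^2}{dx^2}+x^2+\frac{\alpha^2-1/4}{x^2}\Big),
\qquad
\D=\frac{d}{dx}+x-\frac{\alpha+1/2}{x},
$$
so that $L_\alpha=\frac12\D^*\D+\alpha+1$. The Riesz transform of order
$k\ge1$ is $R_\alpha^{(k)}=\D^kL_\alpha^{-k/2}$. Its kernel is
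$$
R_\alpha^{(k)}(x,y)=\frac1{\Gamma(k/2)}\int_0^\infty
t^{\frac k2-1}\D^kW_t^\alpha(x,y)\,dt,\qquad x\ne y,
$$
where $W_t^\alpha(x,y)$ is the heat kernel (\ref{heat}) and $\D$ acts on
$x$.

\begin{teo}\label{main}
Let $\alpha>-1$ and let $k\ge1$ be an integer. Put $w_k=0$ for odd $k$
and $w_k=(-2)^{k/2}$ for even $k$. If $f\in C_c^\infty(0,\infty)$, then
for every $x>0$
\begin{equation}\label{pv}
R_\alpha^{(k)}f(x)=w_kf(x)+\lim_{\varepsilon\to0^+}
\int_{y>0,\,|x-y|>\varepsilon}R_\alpha^{(k)}(x,y)f(y)\,dy .
\end{equation}
In each of the cases below, the limit exists almost everywhere for every
$f\in L^p((0,\infty),x^\delta dx)$. The extension of $R_\alpha^{(k)}$
defined by {\rm(\ref{pv})} is bounded on this space if $1<p<\infty$ and
\begin{itemize}
\item[(a)] $k$ is odd and
$-(\alpha+\frac32)p-1<\delta<(\alpha+\frac32)p-1$, or
\item[(b)] $k$ is even and
$-(\alpha+\frac12)p-1<\delta<(\alpha+\frac32)p-1$.
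\end{itemize}
For $p=1$, it is bounded from $L^1((0,\infty),x^\delta dx)$ to
$L^{1,\infty}((0,\infty),x^\delta dx)$ if
\begin{itemize}
\item[(c)] $k$ is odd and $-\alpha-\frac52\le\delta\le\alpha+\frac12$, or
\item[(d)] $k$ is even and $-\alpha-\frac32\le\delta\le\alpha+\frac12$,
the value $\delta=-1$ being excluded when $\alpha=-\frac12$.
\end{itemize}
\end{teo}

This is the main theorem of \cite{BFRS}, with two slips in the statement
of the 2008 arXiv version corrected. There $w_k=-2^{k/2}$ for all even
$k$, which has the wrong sign when $4$ divides $k$. Also, the range in
(d) for $\alpha=-\frac12$ is printed as $-1<\delta\le1$, whereas the
range proved is $-1<\delta\le0$. Both corrections are necessary; see
Remark \ref{slips}.

We recall the meaning of the operators involved. The Laguerre functions
$$
\varphi_n^\alpha(x)=\Big(\frac{2\,n!}{\Gamma(n+\alpha+1)}\Big)^{1/2}
x^{\alpha+\frac12}e^{-x^2/2}L_n^\alpha(x^2),\qquad n\ge0,
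$$
form an orthonormal basis of $L^2(0,\infty)$, and
$L_\alpha\varphi_n^\alpha=(2n+\alpha+1)\varphi_n^\alpha$. Functions of
$L_\alpha$ are defined through this basis. Thus
$W_t^\alpha=e^{-tL_\alpha}$ has norm $e^{-(\alpha+1)t}$ on
$L^2(0,\infty)$, and
\begin{equation}\label{power}
L_\alpha^{-k/2}f=\frac1{\Gamma(k/2)}\int_0^\infty
t^{\frac k2-1}W_t^\alpha f\,dt .
\end{equation}
By the Hille--Hardy formula \cite[(4.17.6)]{Leb}, the kernel of
$W_t^\alpha$ is
\begin{equation}\label{heat}
W_t^\alpha(x,y)=\frac{\sqrt{xy}}{\sinh t}\,
I_\alpha\Big(\frac{xy}{\sinh t}\Big)e^{-\frac12(x^2+y^2)\coth t},
\end{equation}
with $I_\alpha$ the modified Bessel function of the first kind.

The proof in \cite{BFRS}, the only one of the complete theorem known to
us, compares $R_\alpha^{(k)}$ with the Hermite--Riesz transform of order
$k$. It expands $\D^kW_t^\alpha$ into triple sums, inserts the
asymptotic series of the Bessel functions, and cancels the singular terms
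by a combinatorial identity. It also needs the Hermite theory of Stempak
and Torrea \cite{ST}, a principal value formula in the Hermite setting,
and local Calder\'on--Zygmund theory \cite{NS}.

Later papers treat several variables and more general weights, which we
do not consider. Nowak and Szarek \cite{NSz} proved Calder\'on--Zygmund
estimates for Laguerre expansions of convolution type, using
Schl\"afli's integral and Fa\`a di Bruno's formula. After conjugation by
$x^{\alpha+1/2}$ their result yields the range (b), but not all of (a).
Bui \cite{Bui}, continuing work with Duong \cite{BD}, estimated
$\D^kW_t^\alpha$ by induction on $k$ and shifts of $\alpha$, with a gain
for odd $k$ like the one in Lemma \ref{cauchy}(i) below. He deduced
strong type bounds for Muckenhoupt weights. These do not exhaust the
weights in (a) and (b).

Our argument rests on the fact that $\D^kW_t^\alpha(x,y)$ is the $k$-th
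derivative at $x$ of an even entire function. We estimate this function
itself, on a disc of radius comparable to $\sqrt t$. Near the diagonal
and for small $t$ it is close to the Gaussian, and Cauchy's inequality
carries the comparison over to all derivatives. This replaces the
expansions and the combinatorial identity. Evenness gives the larger
range of weights for odd $k$. The outcome is that $R_\alpha^{(k)}(x,y)$
is a multiple of a truncated Hilbert kernel, plus an error that is
handled by size alone. We need no Hermite--Riesz transforms, no
smoothness estimates for kernels, and no prior $L^2$ bound for
$R_\alpha^{(k)}$.

Several ingredients are borrowed. The division into a local part and a
part of Hardy type is that of \cite{BFRS}; for this and for the dyadic
localization see also \cite{AM,NS}. We truncate at the scale
$\min(x,1/x)$, a critical radius in the sense of Shen \cite{Shen} that
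Dziuba\'nski \cite{Dz} used for Laguerre expansions. First order Riesz
kernels were compared with kernels of Hilbert type in \cite{BHNV} for
Bessel operators and, at the critical radius, by Preisner \cite{Pr} for
Laguerre operators. Higher derivatives of a heat kernel are compared
with those of the Gaussian in \cite{BR}, in the inverse Gaussian setting.
Cauchy's inequality is a standard tool for time derivatives of heat
kernels; here it is used in the space variable.

Section 2 collects classical facts and two elementary lemmas. Section 3
contains the kernel estimate and the proof of Theorem \ref{main}. The
letters $C,c$ denote positive constants which, unless otherwise
indicated, depend only on $\alpha,k,p,\delta$. Throughout,
$$
a=\alpha+\tfrac12,\qquad
b=\begin{cases}a,&k\text{ even},\\ a+1,&k\text{ odd}.\end{cases}
$$
Note that $a>-\frac12$ and $a+b+1>0$.

\section{Preliminaries}

Let $M$ be the Hardy--Littlewood maximal operator on $\RR$, and let
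$$
H_\varepsilon f(x)=\int_{|x-y|>\varepsilon}\frac{f(y)}{x-y}\,dy,
\qquad H_*f=\sup_{\varepsilon>0}|H_\varepsilon f|.
$$
We use the following facts \cite[Chapters I--III]{St}. The operators $M$
and $H_*$ are bounded on $L^p(\RR)$ for $1<p<\infty$ and are of weak type
$(1,1)$. If $f\in L^p(\RR)$, $1\le p<\infty$, then $H_\varepsilon f$
converges almost everywhere as $\varepsilon\to0^+$. If $\psi\ge0$ is
even, integrable and decreasing on $(0,\infty)$, then
$\psi*|f|\le\|\psi\|_1Mf$ pointwise.

Put $E(\zeta)=\zeta^{-\alpha}I_\alpha(\zeta)$. We need two properties of
this function \cite[Sections 5.7 and 5.11]{Leb}.
\begin{itemize}
\item[(P1)] $E$ is entire and even, with nonnegative Taylor coefficients
and $E(0)>0$.
\item[(P2)] $\sqrt{2\pi}\,\zeta^ae^{-\zeta}E(\zeta)=1+O(1/|\zeta|)$ for
$|\arg\zeta|\le\pi/6$, $|\zeta|\ge1/2$.
\end{itemize}
Since $a>-1$, they imply
\begin{equation}\label{E}
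|E(\zeta)|\le E(|\zeta|)\le C(1+|\zeta|)e^{|\zeta|},\qquad
\zeta\in\mathbb{C}.
\end{equation}

All the restrictions on $\delta$ come from one operator of Hardy type,
$$
Sf(x)=\int_0^\infty S(x,y)f(y)\,dy,\qquad
S(x,y)=\frac{x^by^a}{(x+y)^{a+b+1}}.
$$

\begin{lema}\label{hardy}
With respect to $x^\delta dx$, the operator $S$ is of strong type $(p,p)$
in cases {\rm(a)} and {\rm(b)}, and of weak type $(1,1)$ in cases
{\rm(c)} and {\rm(d)}.
\end{lema}

\begin{proof}
We have $Sf(x)=\int_0^\infty S(1,u)f(xu)\,du$. For $1\le p<\infty$,
Minkowski's inequality bounds the norm of $S$ on $L^p(x^\delta dx)$ by
$$
\int_0^\infty u^{a-(\delta+1)/p}(1+u)^{-a-b-1}\,du .
$$
This is finite when $-bp<\delta+1<(a+1)p$, which gives (a) and (b).

Cases (c) and (d) say that $-b-1\le\delta\le a$ and
$(b,\delta)\ne(0,-1)$. If $\delta=-1$, then $b>0$, and we have just shown
that $S$ is of strong type $(1,1)$. If $\delta\ne-1$, we use
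$x^{b+1+\delta}y^{a-\delta}\le(x+y)^{a+b+1}$ to get
$$
|Sf(x)|\le x^{-\delta-1}\|f\|_{L^1(x^\delta dx)}.
$$
The weak type follows, because for $\eta>0$ the set
$\{x:x^{-\delta-1}>\eta\}$ has $x^\delta dx$-measure
$1/(|\delta+1|\eta)$.
\end{proof}

Our model for the heat kernel is the Gaussian. Let
$$
g_t(z)=\frac{e^{-z^2/2t}}{\sqrt{2\pi t}},\qquad
G_t(u)=\frac{t^{\frac k2-1}}{\Gamma(k/2)}\,g_t^{(k)}(u).
$$
If $u\in\RR$ and $|z-u|\le\sqrt t$, then
$\operatorname{Re}z^2\ge u^2/2-3t$. This gives the first of the bounds
\begin{equation}\label{gauss}
|g_t(z)|\le Ct^{-1/2}e^{-u^2/4t},\qquad
|G_t(u)|\le Ct^{-3/2}e^{-u^2/4t},
\end{equation}
and the second follows by Cauchy's inequality. Such bounds will be
integrated by means of the scaling identity
\begin{equation}\label{gamma}
\int_0^\infty t^{-1-\beta/2}e^{-cu^2/t}\,dt=C_{\beta,c}\,|u|^{-\beta},
\qquad\beta>0,\ u\neq0.
\end{equation}

\begin{lema}\label{model}
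There is a constant $\gamma_k$ such that, for $u\ne0$ and
$\varepsilon>0$,
$$
\int_0^\infty G_t(u)\,dt=\frac{\gamma_k}u,\qquad
\int_0^\infty\Big(\int_{-\varepsilon}^\varepsilon G_t(u)\,du\Big)dt=w_k .
$$
\end{lema}

\begin{proof}
If $k$ is odd, then $G_t(u)=t^{-3/2}G_1(u/\sqrt t)$ is odd in $u$, and
both formulas follow.

Let $k=2n$. The heat equation gives $g_t^{(k)}=2^n\partial_t^ng_t$. Let
$v(t)$ be either $g_t(u)$ or
$\int_{-\varepsilon}^\varepsilon g_t=1-2\int_\varepsilon^\infty g_t$. In
both cases $v^{(j)}(t)=O(t^{-j-1/2})$ as $t\to\infty$ for $j\ge0$, and
$v^{(j)}(0^+)=0$ for $j\ge1$. Integrating by parts $n-1$ times,
$$
\frac{2^n}{(n-1)!}\int_0^\infty t^{n-1}v^{(n)}(t)\,dt
=2^n(-1)^{n-1}\int_0^\infty v'(t)\,dt=(-2)^nv(0^+).
$$
In the first case $v(0^+)=0$, so $\gamma_k=0$. In the second,
$v(0^+)=1$.
\end{proof}

\section{Higher order Riesz transforms in the Laguerre setting}

Write
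$$
K_t(x,y)=\frac{t^{\frac k2-1}}{\Gamma(k/2)}\,\D^kW_t^\alpha(x,y),
\qquad \rho=\rho(x)=\frac12\min\Big(x,\frac1x\Big),
$$
and let $\Omega$ be the set of $(t,x,y)\in(0,\infty)^3$ such that
$$
x/2\le y\le2x\qquad\text{and}\qquad t\le\tfrac14\min(1,x^2).
$$
The next lemma is the main step.

\begin{lema}\label{cauchy}
{\rm(i)} Outside $\Omega$,
$$
|K_t(x,y)|\le Cx^by^a\,t^{-(a+b+3)/2}e^{-c(x+y)^2/t}.
$$
{\rm(ii)} In $\Omega$,
\begin{align*}
|K_t(x,y)-G_t(x-y)|&\le C\rho^{-1/2}\,t^{-5/4}e^{-(x-y)^2/4t},\\
|K_t(x,y)|&\le C\rho^{1/2}\,t^{-7/4}e^{-(x-y)^2/4t}.
\end{align*}
\end{lema}

\begin{proof}
Fix $t,x,y>0$ and put $s=\sinh t$. With $h(x)=x^ae^{-x^2/2}$ we have
$\D f=h\,(f/h)'$. Hence
$$
\D^kW_t^\alpha(x,y)=F^{(k)}(x),\qquad\text{where}\quad
F(z)=\frac{h(x)}{h(z)}W_t^\alpha(z,y).
$$
By (\ref{heat}),
$$
F(z)=(xy)^as^{-\alpha-1}E\Big(\frac{zy}s\Big)
\exp\Big(\frac{z^2-x^2}2-\frac{z^2+y^2}2\coth t\Big),
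$$
so $F$ extends to an even entire function. With $\zeta=zy/s$,
$\mu=\coth t-1/t$ and $\nu=1/t-1/s$, we rewrite this as
\begin{equation}\label{F}
F(z)=(xy)^as^{-\alpha-1}e^{-\zeta}E(\zeta)\,e^{-Q(z)},
\end{equation}
where
$$
Q(z)=\frac{(z-y)^2}{2t}+P(z),\qquad
P(z)=\mu\,\frac{z^2+y^2}2+\nu zy-\frac{z^2-x^2}2 .
$$
The numbers $\mu$ and $\nu$ are positive. Both are comparable to $t$ for
$t\le\frac14$, and $\mu\ge c$ for $t\ge\frac14$.

\smallskip
(i) Let $\lambda=(x+y)/\sqrt t$ and $|z-x|\le2\sqrt t$. Since $s\ge t$
and $0<\coth t-1\le1/t$, we have $|\zeta-xy/s|\le2\lambda$ and
$$
|Q(z)-Q(x)|=\Big|(\coth t-1)\frac{z^2-x^2}2-\frac{(z-x)y}s\Big|
\le2\lambda+2 .
$$
The bound on $\zeta$ gives $|\zeta|-\operatorname{Re}\zeta\le4\lambda$
and $1+|\zeta|\le(1+\lambda)^2\le e^{2\lambda}$. By (\ref{E}) and
(\ref{F}),
$$
|F(z)|\le C(xy)^at^{-\alpha-1}e^{8\lambda-Q(x)},\qquad
Q(x)\ge\frac{(x-y)^2}{2t}+\mu\,\frac{x^2+y^2}2 .
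$$
Outside $\Omega$, one of three things happens.
\begin{itemize}
\item $y\notin[x/2,2x]$. Then $|x-y|\ge(x+y)/3$, so
$Q(x)\ge c\lambda^2$.
\item $t>\frac14$. Then $\mu\ge c$, so again $Q(x)\ge c\lambda^2$.
\item $y\le2x$ and $t>x^2/4$. Then $\lambda\le6$.
\end{itemize}
In each case $e^{8\lambda-Q(x)}\le Ce^{-c\lambda^2}$. Cauchy's inequality
on discs of radius $\sqrt t$ now yields, for $j=k$ and $j=k+1$,
$$
|F^{(j)}(u)|\le Ct^{-j/2}(xy)^at^{-\alpha-1}e^{-c\lambda^2},
\qquad|u-x|\le\sqrt t .
$$
Taking $j=k$ and $u=x$ proves (i) if $k$ is even or $x\ge\sqrt t$. If $k$
is odd and $x<\sqrt t$, then $F^{(k)}(0)=0$ because $F$ is even. Thus
$F^{(k)}(x)=\int_0^xF^{(k+1)}(u)\,du$, and the bound for $j=k+1$ supplies
the required extra factor $x/\sqrt t$.

\smallskip
(ii) Let $(t,x,y)\in\Omega$ and $|z-x|\le\sqrt t$. Then $|z-x|\le x/2$
and $s\le2t$, so $|\arg\zeta|\le\pi/6$ and
$|\zeta|\ge x^2/8t\ge\frac12$. By (\ref{F}),
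$$
F(z)=g_t(z-y)\,m(z),\qquad m(z)=A(z)e^{-P(z)},
$$
where
$$
A(z)=\Big(\frac ts\Big)^{1/2}\cdot\Big(\frac xz\Big)^a\cdot
\sqrt{2\pi}\,\zeta^ae^{-\zeta}E(\zeta).
$$
Put $\theta=\sqrt t/\rho$ and $\tau=x\sqrt t$. Then
$\theta=2\max(\tau,\sqrt t/x)$, so $\tau\le\theta\le1+2\tau$. The three
factors of $A$ are $1+O(t^2)$, $1+O(\sqrt t/x)$ and, by (P2),
$1+O(t/x^2)$. Hence
$$
|A(z)|\le C,\qquad |A(z)-1|\le C\theta .
$$
Next, $c\tau^2\le P(x)\le C\tau^2$ and $|P(z)-P(x)|\le C\tau$. Therefore
$$
|e^{-P(z)}|\le e^{C\tau-c\tau^2}\le\frac C{1+\tau},\qquad
|e^{-P(z)}-1|\le C\tau .
$$
The last bound follows from $|P(z)|\le C\tau$ if $\tau\le1$, and from the
preceding bound if $\tau>1$. Altogether,
$$
|m(z)-1|\le C\min(1,\theta)\le C\theta^{1/2},\qquad
|m(z)|\le\frac C{1+\theta}\le C\theta^{-1/2}.
$$
Apply Cauchy's inequality on $|z-x|\le\sqrt t$ to the functions
$g_t(z-y)(m(z)-1)$ and $g_t(z-y)m(z)$, and bound $g_t$ by (\ref{gauss}).
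This gives the two estimates in (ii).
\end{proof}

Let $\chi(x,y)$ be the indicator function of $\{|x-y|\le\rho(x)\}$, and
let
$$
N(x,y)=\frac{\mathbf 1_{[x/2,2x]}(y)}{\rho(x)}\,
\psi\Big(\frac{x-y}{\rho(x)}\Big),\qquad
\psi(u)=\min\big(|u|^{-1/2},|u|^{-3/2}\big).
$$

\begin{propo}\label{kernels}
For $x,y>0$ with $x\ne y$,
\begin{equation}\label{abs}
\int_0^\infty|K_t(x,y)-\chi(x,y)G_t(x-y)|\,dt
\le C\big(S(x,y)+N(x,y)\big).
\end{equation}
Consequently the integral defining $R_\alpha^{(k)}(x,y)$ converges
absolutely, and
\begin{equation}\label{dec}
R_\alpha^{(k)}(x,y)=\gamma_k\frac{\chi(x,y)}{x-y}+r(x,y),
\qquad|r|\le C(S+N).
\end{equation}
\end{propo}

\begin{proof}
For those $t$ with $(t,x,y)\in\Omega$, use the first estimate of Lemma
\ref{cauchy}(ii) if $\chi=1$ and the second if $\chi=0$. By
(\ref{gamma}), with $\beta=\frac12$ or $\beta=\frac32$, these $t$
contribute at most $CN(x,y)$.

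Over the remaining $t$, the integral of $|K_t(x,y)|$ is at most
$CS(x,y)$, by Lemma \ref{cauchy}(i) and (\ref{gamma}) with
$\beta=a+b+1$. If $\chi=1$, then $y\in[x/2,2x]$, so the remaining $t$
satisfy $t>\frac14\min(1,x^2)\ge\rho^2$. By (\ref{gauss}), the integral
of $|G_t(x-y)|$ over them is at most $C/\rho\le CN(x,y)$. This proves
(\ref{abs}). The other assertions follow from (\ref{gauss}) and Lemma
\ref{model}.
\end{proof}

The same estimate gives the principal value formula.

\begin{propo}\label{test}
If $f\in C_c^\infty(0,\infty)$, then $L_\alpha^{-k/2}f$ is smooth on
$(0,\infty)$ and {\rm(\ref{pv})} holds for every $x>0$.
\end{propo}

\begin{proof}
We first justify differentiating (\ref{power}). By (\ref{heat}),
$W_t^\alpha f$ is smooth, and the eigenfunction expansion shows that
$L_\alpha W_t^\alpha f=W_t^\alpha L_\alpha f$. That is,
\begin{equation}\label{ode}
(W_t^\alpha f)''=\Big(x^2+\frac{\alpha^2-1/4}{x^2}\Big)W_t^\alpha f
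-2W_t^\alpha(L_\alpha f).
\end{equation}
Let $J\subset(0,\infty)$ be a compact interval. We claim that
$$
\sup_J|(W_t^\alpha f)^{(j)}|\le C_{f,J,j}\,e^{-(\alpha+1)t},
\qquad t>0,\ j\ge0 .
$$
For $j=0,1$ this follows from (\ref{ode}), the $L^2$ norm of
$W_t^\alpha$, and the elementary inequality
$\|u\|_{C^1(J)}\le C_J(\|u\|_{L^2(J)}+\|u''\|_{L^2(J)})$. For larger $j$
it follows by induction on differentiating (\ref{ode}), since
$L_\alpha f$ is again in $C_c^\infty(0,\infty)$. Thus (\ref{power}) may
be differentiated under the integral sign any number of times, and
$$
R_\alpha^{(k)}f(x)=\int_0^\infty\Big(\int_0^\infty
K_t(x,y)f(y)\,dy\Big)dt .
$$

Fix $x$ and let $0<\varepsilon<\rho(x)$. By (\ref{abs}) and
(\ref{gauss}), Fubini's theorem applies to the part
$|x-y|>\varepsilon$ of this integral. Together with Lemma \ref{model},
it gives
\begin{multline*}
R_\alpha^{(k)}f(x)-w_kf(x)
-\int_{y>0,\,|x-y|>\varepsilon}R_\alpha^{(k)}(x,y)f(y)\,dy\\
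=\int_0^\infty\int_{x-\varepsilon}^{x+\varepsilon}
\big[K_t(x,y)f(y)-G_t(x-y)f(x)\big]\,dy\,dt .
\end{multline*}
The bracket equals $(K_t-G_t)f(y)+G_t\,(f(y)-f(x))$. By (\ref{abs}),
(\ref{gauss}) and (\ref{gamma}), the integral of its modulus in $t$ is at
most $C_{x,f}\,|x-y|^{-1/2}$. So the right-hand side is
$O(\sqrt\varepsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{test} is the first assertion. Let $p$ and $\delta$ be as
in one of the cases (a)--(d), and let
$f\in L^p((0,\infty),x^\delta dx)$. Denote the truncated integral in
(\ref{pv}) by $T_\varepsilon f(x)$. For $j\in\mathbb Z$ put
$$
\Delta_j=[2^j,2^{j+1}),\qquad \Delta_j^*=[2^{j-1},2^{j+2}),\qquad
f_j=f\mathbf 1_{\Delta_j^*}\in L^p(\RR).
$$
If $x\in\Delta_j$, then $[x/2,2x]\subset\Delta_j^*$, and (\ref{dec})
gives
$$
T_\varepsilon f(x)=\gamma_k\big(H_{\min(\varepsilon,\rho(x))}f_j(x)
-H_{\rho(x)}f_j(x)\big)+\int_{y>0,\,|x-y|>\varepsilon}r(x,y)f(y)\,dy .
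$$
Since $\psi$ is even, integrable and decreasing on $(0,\infty)$,
$$
\int_0^\infty|r(x,y)f(y)|\,dy\le C\big(S|f|(x)+Mf_j(x)\big).
$$
The right-hand side is finite almost everywhere, and $H_\varepsilon f_j$
converges almost everywhere. Hence so does $T_\varepsilon f$, and
$$
\sup_{\varepsilon>0}|T_\varepsilon f|\le C\,S|f|
+C\sum_{j\in\mathbb Z}\mathbf 1_{\Delta_j}\,(H_*f_j+Mf_j).
$$
Lemma \ref{hardy} handles $S|f|$. Call the sum $Bf$. The weight
$x^\delta$ is comparable to $2^{j\delta}$ on $\Delta_j^*$, and each point
lies in three of these intervals. So the unweighted bounds for $H_*$ and
$M$ give, for $p>1$,
$$
\int_0^\infty(Bf)^px^\delta dx\le C\sum_j2^{j\delta}\|f_j\|_{L^p(\RR)}^p
\le C\int_0^\infty|f|^px^\delta dx,
$$
and, for $p=1$ and $\eta>0$,
$$
\int_{\{Bf>\eta\}}x^\delta dx\le\frac C\eta\sum_j2^{j\delta}
\|f_j\|_{L^1(\RR)}\le\frac C\eta\int_0^\infty|f|\,x^\delta dx .
$$
Thus $\sup_\varepsilon|T_\varepsilon f|$ satisfies the asserted
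estimates, and therefore so does
$w_kf+\lim_{\varepsilon\to0^+}T_\varepsilon f$.
\end{proof}

\begin{nota}\label{slips}
We justify the two corrections mentioned in Section 1.

Formula (\ref{pv}) determines $w_k$, so no other value is possible. In
the arXiv version of \cite{BFRS} the sign is lost where, for $k=2n$, the
sum $\sum_{l=0}^{n-1}(-1)^l\binom{n-1}l(2n-1-2l)^{-1}$ is evaluated as
$\int_0^1(1-t^2)^{n-1}dt$ instead of $\int_0^1(t^2-1)^{n-1}dt$. The sign
$(-1)^{k/2}$ is already known in the ultraspherical setting \cite{BFRT}.
See also \cite{CNS}, where it is pointed out that representations of
this kind in the literature are not always correct.

The weak type $(1,1)$ fails whenever $\delta>a$, and in particular for
$\alpha=-\frac12$ and $0<\delta\le1$. Indeed, by Lemma \ref{cauchy}(i)
and dominated convergence, $y^{-a}R_\alpha^{(k)}(x,y)$ extends
continuously to the points $(x,0)$, $x>0$. Its value there is
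$h(x)U^{(k)}(x)$, where $h(x)=x^ae^{-x^2/2}$ and
$$
U(x)=\frac{E(0)}{\Gamma(k/2)}\int_0^\infty t^{\frac k2-1}
(\sinh t)^{-\alpha-1}e^{-x^2(\coth t-1)/2}\,dt .
$$
The function $U$ is positive and tends to $0$ at infinity, so it is not a
polynomial. Hence $U^{(k)}$ has no zero on some compact interval
$J\subset(0,\infty)$. For
$f_\eta(y)=\eta^{-1}y^{-a}\mathbf 1_{(\eta,2\eta)}(y)$ and all small
$\eta$, we get $|R_\alpha^{(k)}f_\eta|\ge c$ on $J$. But
$\|f_\eta\|_{L^1(x^\delta dx)}=C\eta^{\delta-a}$ tends to $0$ as
$\eta\to0^+$.
\end{nota}

\end{document}
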